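# First-come-first-matched models as exponential laws on cones: polynomial-time approximation, #P-hardness, and heavy traffic at every boundary point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comte evaluated the first-come-first-matched model by recursions over all independent sets of the compatibility graph. She also found its heavy-traffic limit when a single maximal independent set saturates. We show that the stationary state can be generated from an exponential density on a convex cone with one inequality per edge. This has three consequences.

1. The standard performance metrics have fully polynomial randomized approximation schemes, on every graph and at every stable load.
2. Exact evaluation is #P-hard, even with equal arrival rates.
3. A heavy-traffic decomposition holds in total variation at every nonzero boundary point of the stability region, uniformly over all ways of approaching it.

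The first two results also hold for the Adan–Weiss bipartite matching rates, whose #P-hardness was conjectured by Adan, Boon and Weiss.

## 1. Setting and results

### 1.1 The model

Let $G=(V,E)$ be a simple, connected, non-bipartite graph with $n$ vertices. Items of class $i$ arrive as independent Poisson processes of rates $\alpha_i>0$, which we do not normalize. Under *first-come-first-matched* (FCFM), an arriving item leaves with the oldest waiting item of an adjacent class. If there is none, it waits.

Write $N(A)$ for the set of neighbours of $A$, and put
$$\alpha(A)=\sum_{i\in A}\alpha_i,\qquad \Delta(A)=\alpha(N(A))-\alpha(A).$$
The model is stable if and only if $\Delta(I)>0$ for every nonempty independent set $I$. The word of waiting classes, oldest first, then has stationary law
$$\pi(c_1,\dots,c_m)=\pi(\varnothing)\prod_{p=1}^m\frac{\alpha_{c_p}}{\alpha(N(\{c_1,\dots,c_p\}))}\tag{1}$$
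on the words whose letters form an independent set ([18, 19]; see also [8, Theorems 3 and 4]).

We use the following stationary quantities:

- $\pi(I)$ is the probability that the set of waiting classes is $I$.
- $X_i$ is the number of waiting class-$i$ items, $L_i=\mathbb EX_i$, and $L=\sum_iL_i$.
- $T_i$ is the matching time of a class-$i$ item, and $\omega_i=\mathbb P(T_i>0)$.
- $r_{ij}$ is the number of matches along the edge $ij$ per unit time.

### 1.2 Best previous results

**Evaluation.** Put $\psi(I)=\pi(I)/\pi(\varnothing)$ and $\ell_i(I)=\mathbb E[X_i;\text{ the waiting set is }I]/\pi(\varnothing)$. Comte [8, Propositions 5, 7 and 10] proved that
$$\begin{aligned}\Delta(I)\psi(I)&=\sum_{j\in I}\alpha_j\psi(I-j),\\ \Delta(I)\ell_i(I)&=\alpha_i\psi(I)+\alpha_i\psi(I-i)+\sum_{j\in I-i}\alpha_j\ell_i(I-j)\qquad(i\in I),\end{aligned}\tag{2}$$
and that
$$\mathbb Ez^{X_i}=\mathbb Ee^{-\alpha_i(1-z)T_i}\qquad(0\le z\le1).\tag{3}$$
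The recursions visit every independent set, so they take exponential time in general. To my knowledge they are still the best general method.

The bipartite model, defined in Section 3, is in the same position. Its exact formulas [2, 9] have exponentially many terms. The fast approximations of [3, 13] cannot be tuned to a prescribed accuracy. Adan, Boon and Weiss write of the matching-rate formula: "we suspect that its calculation is ♯P hard" [1, Section 2].

**Heavy traffic.** Proposition 14 of [8] assumes that exactly one independent set saturates and that this set is maximal. For bipartite parallel-server and redundancy systems, limits with several bottlenecks were obtained by Afèche, Caldentey and Gupta [3], by Hillas, Caldentey and Gupta [15], and by Cardinaels, Borst and van Leeuwaarden [7]. These are limits along fixed directions, and they do not cover the non-bipartite model.

### 1.3 New results

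For an edge $e=ij$, let $a_e=\mathbf e_i+\mathbf e_j\in\mathbb R^V$. Define
$$K=\{y\in\mathbb R^V:\ y_i+y_j\le0\text{ for all }ij\in E\},\qquad \Phi=\int_Ke^{\alpha\cdot y}\,dy.$$
For stable $\alpha$ we have $\Phi<\infty$ (Lemma 6). Let $Y$ have density $e^{\alpha\cdot y}/\Phi$ on $K$, and put $M_i=\max_{j\sim i}Y_j$.

Given $y\in\mathbb R^V$, form a random word $\mathsf w(y)$ as follows. Independently for each $i$ with $y_i>0$, create one class-$i$ item of age $y_i$, and further class-$i$ items whose ages form a Poisson process of rate $\alpha_i$ on $(0,y_i)$. List all the items by decreasing age.

**Theorem 1 (representation).** *For every stable $(G,\alpha)$:*

- **(a)** $\pi(\varnothing)^{-1}=\Phi\prod_i\alpha_i$.
- **(b)** *The word $\mathsf w(Y)$ has law $\pi$.*
- **(c)** *$T_i$ has the law of $(-M_i)^+$.*
- **(d)** *$r_{ij}=\alpha_j\,\mathbb P(Y_i=M_j)$ for every edge $ij$.*

An *FPRAS* is a randomized algorithm that achieves relative error $\theta$ with probability at least $3/4$, in time polynomial in $1/\theta$ and the input length.

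**Theorem 2 (approximation).** *Given $G$ and stable rational rates written in binary, there is an FPRAS for each of $\pi(\varnothing)$, $\pi(I)$, $\omega_i$, $L_i$, $L$, $r_{ij}$ and $\mathbb ET_i^m$, with $m$ in unary. There is also an FPRAS for the Adan–Weiss matching rates.*

The running time depends on the rates only through their bit length, even when the queues are exponentially long.

**Theorem 3 (hardness).** *Computing any one of $\pi(\varnothing)$, $\omega_i$, $\mathbb ET_i$, $L_i$, $L$, $r_{ij}$ exactly is #P-hard under polynomial-time Turing reductions, even when all arrival rates equal $1$. Computing the Adan–Weiss matching rates is #P-hard, even when both type distributions are uniform.*

For the heavy-traffic result, fix any $\alpha^*\ne0$ on the boundary of the stability region. Zero coordinates are allowed. Call an edge $e$ *active* if $f_e>0$ in some representation $\alpha^*=\sum_ef_ea_e$ with $f\ge0$. Let $G^*$ be the spanning subgraph of active edges. It is the analogue of the "residual matching" of [3, 15].

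Suppose $G^*$ has $d$ bipartite components, counting isolated vertices. In the $m$-th one choose a root $v_m$. Let $\sigma_m$ equal $+1$ on the root's side of that component, $-1$ on its other side, and $0$ elsewhere. Put
$$\mathcal U=\operatorname{span}(\sigma_1,\dots,\sigma_d),\qquad \mathcal H=\{\xi\in\mathbb R^V:\xi_{v_1}=\dots=\xi_{v_d}=0\}.$$
We use Lebesgue measure in the coefficients of the $\sigma_m$ on $\mathcal U$, and in the non-root coordinates on $\mathcal H$. Define the *slow* and *fast* cones
$$K_s=K\cap\mathcal U,\qquad K_f=\{\xi\in\mathcal H:\ a_e\cdot\xi\le0\text{ for all active }e\}.$$

**Theorem 4 (heavy traffic).** *For stable $\alpha$, the integrals*
$$\Phi_s(\alpha)=\int_{K_s}e^{\alpha\cdot u}du,\qquad \Phi_f=\int_{K_f}e^{\alpha^*\cdot\xi}d\xi$$
*are positive and finite. Let $U^\alpha$ and $R$ be independent, with the corresponding normalized densities. There is a constant $C=C(G,\alpha^*)$ such that every stable $\alpha$ with $\delta=\|\alpha-\alpha^*\|_1\le1/C$ satisfies*
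$$d_{TV}(Y,\ U^\alpha+R)\le C\delta,\qquad\left|\frac{\Phi}{\Phi_s(\alpha)\Phi_f}-1\right|\le C\delta.$$
*In particular, the law of $\mathsf w(U^\alpha+R)$ is within $C\delta$ of $\pi$ in total variation.*

The law of $U^\alpha$ depends on $\alpha$ only through the $d$ imbalances $\alpha\cdot\sigma_m$. These may vanish at unrelated speeds.

**Corollary 5.**

- **(a)** *The subwords of the buffer formed by the non-bipartite components of $G^*$ are jointly within $O(\delta)$, in total variation, of independent stationary FCFM models on those components with rates $\alpha^*$.*
- **(b)** *Suppose that $\alpha=\alpha^*+\varepsilon\gamma$ is stable for small $\varepsilon>0$. Let $U$ have density proportional to $e^{\gamma\cdot u}$ on $K_s$. As $\varepsilon\downarrow0$,*
$$\varepsilon^d\Phi\to\Phi_f\int_{K_s}e^{\gamma\cdot u}du,\qquad \varepsilon X\Rightarrow(\alpha_i^*U_i^+)_{i\in V},\qquad \varepsilon T_i\Rightarrow U_i^+\quad(\text{if }\alpha_i^*>0),$$
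*with convergence of all moments. If $\alpha_i^*>0$ and $i$ lies in a bipartite component of $G^*$, then $\omega_i\to\mathbb P(U_i>0)$.*

**Sources of ideas.** The integral $\Phi$ is the Koszul–Vinberg characteristic function of a cone. The description of the stability region as the interior of the edge cone is in [4, 10]. Writing sums over orderings as integrals over polyhedra is classical for posets [5, 20]. We also use the Lovász extension [16].

## 2. The representation

**Lemma 6.** *For $\alpha>0$, the following are equivalent: (i) $\alpha$ is stable; (ii) $\alpha\cdot y<0$ on $K\setminus\{0\}$; (iii) $\Phi<\infty$.*

*Proof.* For $y\in K$ and $t>0$, put $I_t=\{i:y_i>t\}$ and $J_t=\{j:y_j<-t\}$. Then $I_t$ is independent and $N(I_t)\subseteq J_t$, so
$$-\alpha\cdot y=\int_0^\infty\big[\Delta(I_t)+\alpha(J_t\setminus N(I_t))\big]\,dt.\tag{4}$$
Under (i) the integrand is nonnegative, and it is positive for small $t$ if $y\neq0$. This gives (ii). Conversely, (ii) applied to $\mathbf 1_I-\mathbf 1_{N(I)}\in K$ gives (i).

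By compactness, (ii) gives $\alpha\cdot y\le-\kappa\|y\|_\infty$ on $K$ for some $\kappa>0$, and hence (iii). Suppose that (ii) fails at $y$. The cone $K$ contains a ball around $-\mathbf 1$ and all its translates by positive multiples of $y$, so $\Phi=\infty$. ∎

Condition (ii) forces $\alpha>0$, because $-\mathbf e_i\in K$. Thus the stability region is the interior of the polar cone of $K$. By Farkas' lemma, this polar cone is $\{\sum_ef_ea_e:f\ge0\}$.

For a set function $\mu$ with $\mu(\varnothing)=0$, the Lovász extension is
$$\hat\mu(x)=\int_0^\infty\mu(\{i:x_i>t\})\,dt\qquad(x\ge0).$$

**Lemma 7.** *Let $\mu$ be positive on the nonempty subsets of $I\subseteq V$. Give $x\in(0,\infty)^I$, extended by zero to $V$, the measure*
$$e^{-\hat\mu(x)}\prod_{i\in I}\alpha_ie^{\alpha_ix_i}\,dx_i.\tag{5}$$
*For each word $c$ with letter set $I$, the event $\{\mathsf w(x)=c\}$ has mass $\prod_p\alpha_{c_p}/\mu(\{c_1,\dots,c_p\})$.*

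*Proof.* A Poisson process of rate $\alpha_i$ on $(0,x_i)$ has density $\alpha_i^ke^{-\alpha_ix_i}$ on ordered $k$-tuples. Therefore the configuration with letters $c_1,\dots,c_m$ and ages $t_1>\dots>t_m>0$ has density $e^{-\hat\mu(x)}\prod_p\alpha_{c_p}$. Here $x_i$ is the largest age with letter $i$.

Set $t_{m+1}=0$. For $t\in(t_{p+1},t_p)$ we have $\{i:x_i>t\}=\{c_1,\dots,c_p\}$. Hence
$$\hat\mu(x)=\sum_p\mu(\{c_1,\dots,c_p\})(t_p-t_{p+1}).$$
Integrating each gap $t_p-t_{p+1}$ over $(0,\infty)$ gives the claim. ∎

**Proof of Theorem 1.** *(a) and (b).* Take $\mu(A)=\alpha(N(A))$. Then
$$\hat\mu(x)=\sum_j\alpha_jm_j(x),\qquad\text{where }m_j(x)=\max_{i\sim j}x_i.$$
Consider the measure $\prod_i\alpha_ie^{\alpha_iy_i}dy_i$ on $K$. Fix the set $I=\{i:y_i>0\}$, which is independent, and fix $x=y^+$.

The remaining constraints are exactly $y_j\le-m_j(x)$ for $j\notin I$. Indeed, these imply $y_j\le0$, so the edges inside $V\setminus I$ impose nothing further. Integrating out $y_j$ gives the factor $e^{-\alpha_jm_j(x)}$. Since $m_j(x)=0$ for $j\in I$, the resulting measure on $x$ is (5).

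By Lemma 7 and (1), each feasible word $c$ receives mass $\pi(c)/\pi(\varnothing)$. Summing over $c$ gives (a), and normalizing gives (b).

*(c).* Condition on all coordinates except $Y_i$. Then $Y_i$ equals $-M_i$ minus an exponential variable of rate $\alpha_i$. So the class-$i$ ages in $\mathsf w(Y)$ are the positive points of a rate-$\alpha_i$ Poisson process run downwards from $-M_i$. Hence
$$\mathbb Ez^{X_i}=\mathbb Ee^{-\alpha_i(1-z)(-M_i)^+}.$$
By (3), the Laplace transforms of $T_i$ and $(-M_i)^+$ agree on $[0,\alpha_i]$. By analyticity they agree on $[0,\infty)$.

*(d).* By (b), an arriving class-$j$ item takes a waiting class-$i$ item with probability $\mathbb P(Y_i=M_j>0)$. Thus
$$r_{ij}=\alpha_j\mathbb P(Y_i=M_j>0)+\alpha_i\mathbb P(Y_j=M_i>0).\tag{6}$$
On $F=K\cap\{y_i+y_j=0\}$, let $\nu$ have density $e^{\alpha\cdot y}/\Phi$ with respect to Lebesgue measure in the coordinates other than $y_j$. Since $y_j=-y_i$ on $F$, omitting $y_i$ instead gives the same measure.

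Integrating $y_j$ over $(-\infty,-\max_{k\sim j}y_k]$ shows that, for Borel $A\subseteq\mathbb R$,
$$\alpha_j\mathbb P(Y_i=M_j,\ Y_i\in A)=\nu(y_i\in A).$$
The same holds with $i$ and $j$ exchanged. So the two terms of (6) are $\nu(y_i>0)$ and $\nu(y_i<0)$. Their sum is $\nu(F)=\alpha_j\mathbb P(Y_i=M_j)$. ∎

## 3. The bipartite model

Let $B$ be a connected bipartite graph on customer types $\mathcal C$ and server types $\mathcal S$. Give the types positive weights with $\alpha(\mathcal C)=\alpha(\mathcal S)=\Lambda$. Assume *complete resource pooling*: $\Delta(A)>0$ for $\varnothing\ne A\subsetneq\mathcal C$.

Take independent i.i.d. sequences of customers and of servers, with type probabilities $\alpha_i/\Lambda$. Each server in turn takes the first unmatched compatible customer. Adan and Weiss [2] proved that the fraction of matches of type $ij$ converges almost surely to a constant $\rho_{ij}$. These constants are the *Adan–Weiss matching rates*.

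For $x\in\mathcal C$, let $B^x$ be $B$ with two new vertices $z,z'$ and the triangle $xzz'$. Give $z$ and $z'$ rate $1$, give $x$ rate $\alpha_x+1$, and keep the other weights as rates.

**Lemma 8.** *The FCFM model on $B^x$ is stable, and $\rho_{ij}=r_{ij}(B^x)/\Lambda$ for every edge $ij$ of $B$.*

*Proof.* For $h\in\mathbb R^{\mathcal C}$, using the original weights, put
$$F(h)=\sum_{j\in\mathcal S}\alpha_j\max_{i\sim j}h_i,\qquad g(h)=F(h)-\sum_{i\in\mathcal C}\alpha_ih_i=\int_{\mathbb R}\Delta(\{i:h_i>t\})\,dt.$$
The function $g$ is invariant under adding constants, and it is at least a positive multiple of $\max h-\min h$. So $e^{-g}$ is integrable on the quotient $\mathbb R^{\mathcal C}/\mathbb R\mathbf 1$.

In the integral $\Phi$ for $B^x$, integrate out the server coordinates. This leaves a constant times
$$e^{-g(y_{\mathcal C})}\,e^{y_x+y_z+y_{z'}},$$
subject only to the three triangle constraints. The integral factorizes in the coordinates $(y_i-y_x)_{i\in\mathcal C-x}$ and $(y_x,y_z,y_{z'})$, and both factors are finite. So $B^x$ is stable by Lemma 6. Moreover, $Y_{\mathcal C}$ modulo constants has density proportional to $e^{-g}$.

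Now realize the customer sequence by independent Poisson processes of rates $\alpha_i$ on $(0,\infty)$. Let $-h_i$ be the position of the first unmatched type-$i$ customer. Customers of a given type are matched in order. Therefore a type-$j$ server selects the $i\sim j$ with the largest $h_i$, and lowers $h_i$ by an independent exponential variable of rate $\alpha_i$.

This defines a Markov chain on the quotient. For almost every $h$, coordinate $i$ moves with probability $\partial_iF(h)/\Lambda$. One step maps the density $e^{-g}$ to
$$\begin{aligned}&\sum_i\int_0^\infty e^{-g(h+t\mathbf e_i)}\,\frac{\partial_iF(h+t\mathbf e_i)}{\Lambda}\,\alpha_ie^{-\alpha_it}\,dt\\&\qquad=\sum_i\frac{\alpha_i}{\Lambda}\,e^{F(h)-g(h)}\int_0^\infty-\frac{d}{dt}e^{-F(h+t\mathbf e_i)}\,dt=e^{-g(h)}.\end{aligned}$$
So this density is invariant.

The initial state consists of the negatives of independent exponential variables, and it has an everywhere positive density on the quotient. The almost sure convergence to $\rho_{ij}$ therefore holds from almost every initial state, and hence in stationarity. Taking expectations gives $\rho_{ij}=(\alpha_j/\Lambda)\mathbb P(Y_i=M_j)$. Theorem 1(d) finishes the proof. ∎

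## 4. Polynomial-time approximation

We use the theorem of Dyer, Frieze and Kannan [12]. It gives an FPRAS for the volume of a convex body specified by a membership oracle, an inscribed ball and a circumscribed ball, with the balls encoded in binary. In particular, it applies to bounded rational polyhedra given by inequalities. For these, linear programming either finds such balls or shows that the volume is zero [14].

**Proof of Theorem 2.** Let $D\subseteq\mathbb R^k$ be a polyhedral cone, and let $\lambda$ be a linear form that is positive on $D\setminus\{0\}$. Then $D\cap\{\lambda\le1\}$ is a polytope, and
$$\int_De^{-\lambda}=\int_0^\infty e^{-s}\operatorname{vol}(D\cap\{\lambda\le s\})\,ds=k!\,\operatorname{vol}(D\cap\{\lambda\le1\}).\tag{7}$$
Take $\lambda=-\alpha\cdot y$. By Theorem 1, each quantity below equals $\int_De^{-\lambda}$ for the cone beside it.

| Quantity | Cone $D$ |
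|---|---|
| $\Phi$ | $K$ |
| $\Phi\,\pi(I)$ | $y\in K$, $\ y_i\ge0$ for $i\in I$, $\ y_j\le0$ for $j\notin I$ |
| $\Phi\,\omega_i$ | $y\in K$, $\ y_j\le0$ for $j\sim i$ |
| $\Phi\,r_{ij}/\alpha_j$ | $y\in K$, $\ y_l\le y_i$ for $l\sim j$ |
| $\Phi\,\mathbb ET_i^m$ | $(y,t)\in K\times\mathbb R^m$, $\ 0\le t_l\le-y_j$ for $l\le m$ and $j\sim i$ |

Each cone has polynomially many inequalities, and $\lambda>0$ on $D\setminus\{0\}$ by Lemma 6. So each integral has an FPRAS. Taking medians of repeated runs and then ratios gives an FPRAS for each corresponding metric.

Theorem 1(a) gives $\pi(\varnothing)$. Little's law $L_i=\alpha_i\mathbb ET_i$ gives $L_i$ and $L$. Lemma 8 gives $\rho_{ij}$. ∎

**Sampling.** Let $Z$ be uniform on $K\cap\{\lambda\le1\}$, and let $\Gamma$ be an independent Gamma$(n+1,1)$ variable. The density of $\Gamma Z$ at $y\in K$ is proportional to $\int_{\lambda(y)}^\infty e^{-s}ds$, so $\Gamma Z$ has the law of $Y$. Ellipsoidal rounding [14] followed by hit-and-run [17] samples $Z$ within total variation $\theta$, in a number of steps polynomial in the input length and $\log(1/\theta)$. In the real-number model, one Gamma draw and at most $n$ Poisson draws then produce $X$ to the same accuracy.

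**Order independence alone is not enough.** The recursions of [8] come from viewing the model as an order-independent loss queue. Keep the same state space and take unit arrival rates, but replace $\alpha(N(A))$ by $\mu(A)=2|A|$. This is again an order-independent loss queue. By Lemma 7, every independent set now contributes exactly $1$ to the normalizing constant. That constant therefore has no FPRAS unless NP = RP [11].

For queues without loss, submodularity suffices.

**Proposition 9.** *Let $\mu$ be a nondecreasing, submodular, integer-valued set function with $\mu(\varnothing)=0$, given by an oracle. Let the $\alpha_i$ be positive integers with $\alpha(A)<\mu(A)$ for all $A\ne\varnothing$. Then the order-independent normalizing constant*
$$\sum_{c\in V^*}\prod_p\frac{\alpha_{c_p}}{\mu(\{c_1,\dots,c_p\})}$$
*has an FPRAS, with running time polynomial in $n$, $\log\mu(V)$ and $1/\theta$.*

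*Proof.* Put $g(y)=\hat\mu(y^+)-\alpha\cdot y$. This function is positively homogeneous. It is convex because $\hat\mu$ is convex [16] and nondecreasing. The identity
$$g(y)=\int_0^\infty(\mu-\alpha)(\{i:y_i>t\})\,dt+\alpha\cdot(-y)^+$$
gives $\|y\|_\infty\le g(y)\le2\mu(V)\|y\|_\infty$. By Lemma 7 and $\int_{-\infty}^0\alpha_ie^{\alpha_it}dt=1$, the constant equals
$$\Big(\prod_i\alpha_i\Big)\int_{\mathbb R^V}e^{-g}=n!\,\Big(\prod_i\alpha_i\Big)\operatorname{vol}\{g\le1\}.$$
Now apply [12]. ∎

## 5. Heavy traffic

**Proof of Theorem 4.**

*Step 1: geometry.* The space $\mathcal U$ is exactly $\{y:a_e\cdot y=0\text{ for all active }e\}$.

Apply strict complementarity (the Goldman–Tucker theorem) to the linear program $\max\{\alpha^*\cdot y:y\in K\}$, whose value is $0$. It gives $f\ge0$ with $\sum_ef_ea_e=\alpha^*$, and $w\in K$ with $\alpha^*\cdot w=0$, such that for each edge exactly one of $f_e$ and $-a_e\cdot w$ is positive.

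An edge with $a_e\cdot w<0$ is inactive, by complementary slackness. Hence $f$ is positive exactly on the active edges, and $w\in\mathcal U$. After scaling $w$,
$$a_e\cdot w\le-2\qquad\text{for every inactive }e.$$
It also follows that $K_s=\{y\in K:\alpha^*\cdot y=0\}$ and that $\alpha^*\perp\mathcal U$.

The point $w$ is interior to $K_s$ in $\mathcal U$, so $\Phi_s(\alpha)>0$. Lemma 6 gives $\Phi_s(\alpha)<\infty$.

On $K_f$ we have $\alpha^*\cdot\xi=\sum_ef_e\,a_e\cdot\xi\le0$, with equality only on $\mathcal U\cap\mathcal H=\{0\}$. Hence there is $\kappa>0$ such that
$$\alpha^*\cdot\xi\le-\kappa\|\xi\|_\infty\qquad(\xi\in K_f).$$
The projection of $-\mathbf 1$ onto $\mathcal H$ along $\mathcal U$ is interior to $K_f$. Thus $0<\Phi_f<\infty$.

*Step 2: comparing fibres.* The map $(u,\xi)\mapsto u+\xi$ is a measure-preserving bijection from $\mathcal U\times\mathcal H$ to $\mathbb R^V$. We have $u+\xi\in K$ if and only if $\xi\in K_f$ and $u$ lies in
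$$K_s(\xi)=\{u\in\mathcal U:\ a_e\cdot(u+\xi)\le0\text{ for all inactive }e\}.$$
Put $t=\|\xi\|_\infty$. Since $|a_e\cdot\xi|\le2t$, both $K_s(\xi)$ and $K_s$ contain $K_s+tw$ and are contained in $K_s-tw$.

Let $\eta=-\alpha\cdot w$. Since $\alpha^*\cdot w=0$, we have $0\le\eta\le\delta\|w\|_\infty$. The integral of $e^{\alpha\cdot u}$ over $K_s\pm tw$ is exactly $e^{\mp\eta t}\Phi_s(\alpha)$. Therefore
$$\int_{K_s(\xi)\,\triangle\,K_s}e^{\alpha\cdot u}\,du\le2\sinh(\eta t)\,\Phi_s(\alpha).\tag{8}$$

*Step 3: integration.* Compare the unnormalized densities
$$p=e^{\alpha\cdot(u+\xi)}\mathbf 1\{u+\xi\in K\},\qquad p_0=e^{\alpha\cdot u+\alpha^*\cdot\xi}\mathbf 1\{u\in K_s,\ \xi\in K_f\}.$$
Use (8) and $|(\alpha-\alpha^*)\cdot\xi|\le\delta t$. Once $\delta(1+\|w\|_\infty)\le\kappa/2$, we obtain
$$\begin{aligned}\frac{\|p-p_0\|_1}{\Phi_s(\alpha)}&\le\int_{K_f}e^{-\kappa t}\big(2e^{\delta t}\sinh(\eta t)+e^{\delta t}-1\big)\,d\xi\\&\le(2\eta+\delta)\int_{K_f}te^{-\kappa t/2}\,d\xi.\end{aligned}$$
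The last expression is $O(\delta)$, with a constant that depends only on $G$ and $\alpha^*$. Since $\int p=\Phi$ and $\int p_0=\Phi_s(\alpha)\Phi_f$, both estimates follow. Applying the random map $\mathsf w$ cannot increase total variation distance. ∎

**Proof of Corollary 5.** *(a).* The vector $U^\alpha$ vanishes on the non-bipartite components. The density of $R$ factorizes over the components of $G^*$. On a non-bipartite component it is the cone density of that component with rates $\alpha^*$, and these rates are stable by Lemma 6.

On these components, changing the Poisson rates in $\mathsf w$ from $\alpha$ to $\alpha^*$ costs at most $\delta\,\mathbb E\|R\|_\infty$ in total variation. Now apply Theorem 1(b) to each component.

*(b).* Since $\alpha^*\perp\mathcal U$, the vector $\varepsilon U^\alpha$ has the law of $U$, and $\Phi_s(\alpha)=\varepsilon^{-d}\int_{K_s}e^{\gamma\cdot u}du$. Theorem 4 gives the limit of $\varepsilon^d\Phi$ and the convergence $\varepsilon Y\Rightarrow U$.

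Fix $\varepsilon_0>0$ such that $\alpha^*+\varepsilon_0\gamma$ is stable. For $\varepsilon\le\varepsilon_0$ and $y\in K$,
$$-\alpha\cdot y\ge-\frac{\varepsilon}{\varepsilon_0}(\alpha^*+\varepsilon_0\gamma)\cdot y\ge\kappa'\varepsilon\|y\|_\infty$$
for some $\kappa'>0$. By the scaling used in (7), $-\alpha\cdot Y$ has the Gamma$(n,1)$ law. So every moment of $\varepsilon Y$ is bounded. By Theorem 1, so is every moment of $\varepsilon X$ and of $\varepsilon T_i$. Convergence in law will therefore imply convergence of moments.

Theorem 1(b) gives $\mathbb E[(X_i-\alpha_iY_i^+)^2\mid Y]\le1+\alpha_iY_i^+$. Hence $\varepsilon(X_i-\alpha_iY_i^+)\to0$ in $L^2$, which proves the limit of $\varepsilon X$.

If $\alpha_i^*>0$, then $i$ lies on an active edge, so $\max_{j\sim i}U_j=-U_i$. Thus $-\varepsilon M_i\Rightarrow U_i$, and Theorem 1(c) gives the limit of $\varepsilon T_i$. In a bipartite component $U_i$ has no atom, which gives the limit of $\omega_i$. ∎

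**The case treated in [8].** There, $\alpha^*=(p/2,q/2)$ for positive probability vectors $p$ on $I$ and $q$ on $V\setminus I$. The set $I$ is maximal, and it is the only nonempty independent set with $\Delta=0$ at $\alpha^*$. By (4), $K_s$ is the ray through $\sigma=\mathbf 1_I-\mathbf 1_{V\setminus I}$.

The scaling of [8], with load $\rho$, corresponds to $\varepsilon=(1-\rho)/(1+\rho)$ and $\gamma=(-p/2,q/2)$. So $U$ is $\sigma$ times a unit exponential variable. This recovers the exponential limits of [8, Proposition 14].

## 6. Exact evaluation is #P-hard

Brightwell and Winkler [6] proved that each of the following is #P-hard to compute for a finite poset $P$:

- the number $e(P)$ of linear extensions;
- the probability that one given element precedes another in a uniform linear extension;
- the expected number $h(v)$ of elements that precede $v$ in a uniform linear extension.

We may adjoin a new least element $\bot$ and a new greatest element $\top$. Assume this has been done, and let $k=|P|$.

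**Proof of Theorem 3.**

*Step 1: the construction.* Let $B_P$ have a customer type $v$ and a server type $v'$ for each $v\in P$. Join $p$ to $q'$ whenever $p\le q$. Give $v$ and $v'$ the same weight $b_v\in\{1,2\}$, and then add $\varepsilon>0$ to the weights of $\bot$ and $\top'$.

To check complete resource pooling, let $\varnothing\ne A\subsetneq P$. If $\bot\in A$, then $N(A)$ contains every server type, so $\Delta(A)>0$. Otherwise $N(A)$ contains $\top'$ and every $v'$ with $v\in A$, so $\Delta(A)\ge\varepsilon$.

By Lemma 8, the model on $G=B_P^x$ is stable for every $x\in P$. It has $n=2k+2$ classes. Write its rates as $\alpha^*+\varepsilon\gamma$.

*Step 2: the limit as $\varepsilon\downarrow0$.* The vector $\alpha^*$ is represented by $f_{vv'}=b_v$ and $f=1/2$ on the triangle. These edges are therefore active.

Let $\tau:P\to\mathbb R$ be strictly increasing with $\tau(x)=0$. Put $w_v=\tau(v)$, $w_{v'}=-\tau(v)$ and $w_z=w_{z'}=0$. Then $w\in K$, $\alpha^*\cdot w=0$, and $a_e\cdot w<0$ on all the other edges. So $\alpha^*$ is a boundary point, and the other edges are inactive.

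The bipartite components of $G^*$ are thus the edges $vv'$ with $v\ne x$. Root each one at $v$. Then $d=k-1$ and
$$K_s=\{u\in\mathbb R^P:\ u_x=0,\ u_p\le u_q\text{ whenever }p\le q\},\qquad\gamma\cdot u=-(u_\top-u_\bot).$$
Split $K_s$ according to the order of the coordinates. There is one piece for each linear extension. On each piece the $k-1$ consecutive gaps are free nonnegative coordinates with Jacobian $1$, and their sum is $u_\top-u_\bot$.

Hence $\int_{K_s}e^{\gamma\cdot u}du=e(P)$. Moreover, $U$ consists of a uniform linear extension with independent unit exponential gaps. Theorem 1(a) and Corollary 5(b) now give
$$\begin{aligned}\varepsilon^{1-k}\pi(\varnothing)&\to\frac1{8e(P)}&&\text{if }b\equiv1,\\ \omega_v&\to\mathbb P(x\text{ precedes }v)&&\text{if }v\ne x,\\ \varepsilon\,\mathbb ET_v\to h(v),\qquad\varepsilon L&\to\sum_vb_vh(v)&&\text{if }x=\bot.\end{aligned}\tag{9}$$
For the first line we used $\prod_i\alpha_i^*=2$ and $\Phi_f=4$. Indeed, each single-edge component contributes $1$ to $\Phi_f$. In the remaining component, integrating out $y_{x'}$ leaves the unit-rate triangle, whose integral is $4$.

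The limits in (9) determine the three hard quantities. For $L_v$, use $L_v=\alpha_v\mathbb ET_v$. For $L$, subtract the limit with $b\equiv1$ from the limit in which only $b_v$ equals $2$.

*Step 3: recovering the limits exactly.* For each nonempty independent set $I$, $\Delta(I)$ is a nonzero polynomial $s+s'\varepsilon$ with integers $0\le s\le3n$ and $|s'|\le2$. Let $Q$ be the product of all nonzero polynomials of this form. Its degree is $O(n)$.

By induction in (2), $Q^{|I|}\psi(I)$ and $Q^{|I|+1}\ell_i(I)$ are polynomials. Their degrees are at most $(\deg Q+1)|I|$ and $(\deg Q+1)(|I|+1)$, respectively. Now
$$\pi(\varnothing)^{-1}=\sum_I\psi(I),\qquad\omega_i=\pi(\varnothing)\sum_{I:\,i\notin N(I)}\psi(I),\qquad L_i=\pi(\varnothing)\sum_{I\ni i}\ell_i(I).$$
So each metric $\varphi$ among $\pi(\varnothing),\omega_i,\mathbb ET_i,L_i,L$ is a ratio $A_0/B_0$ of polynomials in $\varepsilon$. Both have degree at most $D=(\deg Q+1)(n+2)$, and $B_0$ does not vanish at $\varepsilon=1/m$ for integers $m\ge3$.

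Query $\varphi$ at the $2D+1$ points $\varepsilon=1/m$ with $3\le m\le2D+3$. Solve the homogeneous linear system
$$A(1/m)=\varphi(1/m)\,B(1/m)$$
for a nonzero pair $(A,B)$ of polynomials of degree at most $D$. Such a pair exists, and necessarily $B\ne0$. The polynomial $AB_0-A_0B$ has degree at most $2D$ and has $2D+1$ roots. Hence $A/B=\varphi$.

The limits in (9) can be read from the lowest nonzero coefficients of $A$ and $B$. All of this takes polynomial time, so these five metrics are #P-hard.

*Step 4: matching rates.* Take $b\equiv1$ and $x=\bot$, and write $\Phi_P$ for the cone integral of $B_P^\bot$. If $k>2$, let $v$ be minimal in $P-\bot$. Then $N(v')=\{\bot,v\}$, and both $v$ and $v'$ have rate $1$. By Theorem 1(d),
$$r_{\bot v'}=\mathbb P(Y_v\le Y_\bot).$$
On the set $\{y_v\le y_\bot\}$, every edge constraint at $v$ follows from the corresponding constraint at $\bot$. The only remaining constraints on $y_v$ and $y_{v'}$ are $y_v\le y_\bot$ and $y_{v'}\le-y_\bot$. The integral of $e^{y_v+y_{v'}}$ over this region is $1$. What is left is the cone integral for $P-v$, so
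$$r_{\bot v'}=\Phi_{P-v}/\Phi_P.$$
Delete elements one at a time until only $\bot$ and $\top$ remain. That last instance has constant size and can be evaluated by (2). Thus $k-2$ matching-rate queries determine $\Phi_P$, and hence $\pi(\varnothing)$, at each $\varepsilon=1/m$. Step 3 then recovers $e(P)$. By Lemma 8, queries to Adan–Weiss matching rates serve equally well.

*Step 5: equal rates.* In each query, multiply all rates by $m$. They become integers of size $O(n^2)$, and each metric changes by a known factor.

Replace each class $i$ of integer rate $s_i$ by $s_i$ non-adjacent copies of rate $1$. Join two copies when their originals are adjacent. Forgetting the copy labels recovers the original process, because copies have the same neighbours.

By symmetry, $\pi(\varnothing)$, $\omega_i$, $\mathbb ET_i$ and $L$ are unchanged, while $L_i$ is divided by $s_i$ and $r_{ij}$ by $s_is_j$. In the bipartite model, the same construction preserves complete resource pooling, makes both type distributions uniform, and divides $\rho_{ij}$ by $s_is_j$. ∎

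## 7. Two questions from [8]

The conclusion of [8] asks for simpler formulas. By Theorem 3, no exact formula can be evaluated in polynomial time on all graphs unless FP = #P. For graphs with a single cycle there is a simple one.

**Corollary 10.** *Suppose that $|E|=n$ and $\alpha$ is stable. Then the variables $S_{ij}=-(Y_i+Y_j)$, $ij\in E$, are independent and exponential with rates $r_{ij}$, and*
$$\pi(\varnothing)=\frac{2\prod_{e\in E}r_e}{\prod_{i\in V}\alpha_i}.$$
*Here $r$ is the unique solution of $\sum_er_ea_e=\alpha$.*

*Proof.* Deleting leaves reduces the incidence matrix to that of an odd cycle, so its determinant is $\pm2$. Summing Theorem 1(d) over $i\sim j$ gives $\sum_er_ea_e=\alpha$. The substitution $s_e=-a_e\cdot y$ therefore maps $K$ onto the positive orthant, and turns $e^{\alpha\cdot y}dy$ into $\frac12\prod_ee^{-r_es_e}ds_e$. Now use Theorem 1(a). ∎

**Example.** The nine-cycle studied numerically in [8] has rates proportional to $(2\rho,1,\dots,1)$. It lies outside the scope of that paper's heavy-traffic theorem. With these rates, the edges $23,45,67,89$ have $r_e=1-\rho$, and the others have $r_e=\rho$.

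Take $\varepsilon=1-\rho$. With independent unit exponential variables $E_1,\dots,E_4$, Corollary 10 gives
$$2U_1=E_1+E_2+E_3+E_4,\qquad U_3=U_1-E_1,\qquad U_5=U_3-E_2,$$
together with $U_2=-U_1$ and $U_4=-U_3$. Hence
$$(\omega_1,\dots,\omega_5)\to\left(1,\ 0,\ \tfrac78,\ \tfrac18,\ \tfrac12\right).$$
In the single-bottleneck case of [8], every such limit is $0$ or $1$.

Finally, a footnote in [8, Section 5.1] concerns the triangle $123$ with a vertex $4$ attached to $3$. It conjectures that the overall mean matching time has global minimum $3/2$, at $\alpha=(\frac13,\frac13,\frac13,0)$. When the rates sum to $1$, this mean equals $L$.

**Corollary 11.** *On this graph, $L\ge3/2$ for all stable rates.*

*Proof.* Integrate out $y_4\le-y_3$. This shows that $(Y_1,Y_2,Y_3)$ is the cone vector of the triangle with rates $(\alpha_1,\alpha_2,\alpha_3-\alpha_4)$. By Theorem 1(b), $L_i=\mathbb P(Y_i>0)+\alpha_i\mathbb EY_i^+$. So $L$ is at least the value $L^\triangle$ for that triangle.

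Normalize the triangle's rates to $\beta_1+\beta_2+\beta_3=1$. Put $\psi_i=\beta_i/(1-2\beta_i)$ and $s=\sum_i\psi_i$. Jensen's inequality gives $s\ge3$. By (2),
$$L^\triangle=\frac{\sum_i\psi_i(1+\psi_i)}{1+s}\ge\frac{s+s^2/3}{1+s}=\frac32+\frac{(2s+3)(s-3)}{6(1+s)}\ge\frac32.\qquad∎$$
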